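\documentclass[pre,amsmath,amssymb,aps,twocolumn,floatfix]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\jet}{\mathbf{j}}

\begin{document}
\title{Coexisting optimal rates and multicritical points in diffusion with resetting to $N$ sites on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Brownian searcher that resets to one of two sites on a ring has an optimal resetting rate with continuous and abrupt transitions, whose critical and tri-critical points have so far been located numerically. We give an analytical theory for any number $N$ of resetting sites. We prove that the mean first-passage time has at most $N$ local minima in the resetting rate, whatever the initial condition. Conversely, when the initial position follows the resetting distribution, any $N$ prescribed positive rates are simultaneously optimal for exactly one choice of $N$ sites and weights, up to mirror symmetry. Letting the rates merge produces multicritical points with exponent $\delta=2N-1$, and no flatter minimum is possible. For two sites, we obtain the whole tri-critical line in closed form and find the positions for which it exists. We also show that the critical points form a single curve, which joins the tri-critical line at a fourth-order point with algebraic coordinates.
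\end{abstract}

\maketitle

\section{Introduction}

Foraging animals and diffusing molecules often alternate between local exploration and fast relocation \cite{benichou}. The simplest model of this behavior is a Brownian particle that is sent back to a fixed position at a constant rate. Evans and Majumdar showed that its mean first-passage time (MFPT) to a target on the line is finite and has a single minimum in the rate \cite{em1,review}. In a bounded domain resetting need not help. The effect of a small rate is decided by the first two moments of the reset-free search time \cite{reuveni,palreuveni}, and in an interval the optimal rate falls continuously to zero as the resetting point recedes from the absorbing ends \cite{interval}. Such transitions can be classified through a Landau expansion \cite{landau}.

Random resetting positions \cite{em2} allow several minima to compete. A metastable minimum appears for Gaussian resetting \cite{besga}. On the half-line, jumps of the optimal rate that end at a critical point with exponent $\delta=3$ were found for two resetting points \cite{two} and for truncated densities \cite{abrupt}.

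The closest work to ours is that of Juli\'an-Salgado, Castro-Villarreal, Dagdug and Boyer \cite{ring}. They derived the MFPT on a ring for an arbitrary resetting distribution and minimized it numerically for two sites. They found first- and second-order transitions in mirror pairs, and tabulated critical and tri-critical points for six positions of the first site, each position being analyzed separately. These studies exhibit two competing minima. They do not determine how many minima are possible, which rates can coexist, or how the special points are connected.

We answer these questions for every number of sites. Our tools come from the classical theories of total positivity and Chebyshev systems \cite{karlin,ks}. The fact that totally positive kernels preserve the shape of a ratio is familiar from geometric design \cite{goodman}, and has been studied for unimodal \cite{karp} and multimodal \cite{derbazi} ratios. In resetting problems, total positivity has been applied to splitting probabilities \cite{newton}. It becomes applicable to the MFPT once this is written as a ratio of two spatial averages with a common kernel.

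Section \ref{sec:frame} derives that representation. Section \ref{sec:bound} bounds the number of minima and their flatness. Section \ref{sec:inverse} shows that the bounds are attained at arbitrary rates, by a unique configuration. Section \ref{sec:two} gives exact results for two sites, and Sec.~\ref{sec:concl} concludes. Three auxiliary facts are proved in the appendices.

\section{General framework}\label{sec:frame}

A particle diffuses with coefficient $D$ on a ring of radius $R$, with an absorbing target at the angle $\varphi_*$. We measure time in units of $\pi^2R^2/D$ and use the coordinate
\begin{equation}
x=\frac{\big|\pi-|\varphi-\varphi_*|\big|}{\pi}\in[0,1].
\end{equation}
The target is at $x=1$, its antipode is at $x=0$, and the angular distance to the target is $d=\pi(1-x)$. Mirror images have the same $x$ and will be identified.

The particle starts from a distribution $\rho_0$, not concentrated at the target, and resets at rate $r$ to a point drawn from $\rho$. An \emph{$N$-site configuration} is a distribution
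\begin{equation}
\rho=\sum_{i=1}^Np_i\delta_{x_i},\qquad 0\le x_1<\dots<x_N<1,
\end{equation}
with all $p_i>0$. It has $2N-1$ free parameters.

Without resetting, the first-passage time $\theta_x$ from $x$ has the Laplace transform
\begin{equation}
\psi_r(x)=\frac{k_r(x)}{k_r(1)},\qquad k_r(x)=\cosh(x\sqrt r).
\end{equation}
The renewal equation gives the MFPT \cite{em2,ring}
\begin{equation}\label{eq:T}
T(r)=\frac{1-\int\psi_r\,\dd\rho_0}{rF(r)},\qquad F(r)=\int\psi_r\,\dd\rho .
\end{equation}
For $\rho_0=\rho$ this is the averaged MFPT (AMFPT) of Ref.~\cite{ring}. An optimal rate $r^*$ is a global minimizer of $T$ on $[0,\infty)$. For an $N$-site configuration, $T\to\infty$ as $r\to\infty$, locally uniformly in the parameters. Hence $r^*$ exists, and it is continuous in the parameters wherever it is unique.

Since $k_r''=rk_r$ and $k_r'(0)=0$, integration by parts gives
\begin{equation*}
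k_r(1)-k_r(x)=r\int_0^1[1-\max(x,y)]\,k_r(y)\,\dd y .
\end{equation*}
Equation \eqref{eq:T} therefore becomes
\begin{equation}\label{eq:ratio}
T(r)=\frac{\int_0^1k_r(y)\,g(y)\,\dd y}{\int k_r(y)\,\dd\rho(y)},
\end{equation}
where
\begin{equation}
g(y)=\int[1-\max(x,y)]\,\dd\rho_0(x)
\end{equation}
is the occupation density of the reset-free search. It is continuous, nonincreasing and positive on $[0,1)$. The kernel $k_r$ is entire in $r$, and it is positive on $[0,1]$ for $r>-\lambda$, where $\lambda=\pi^2/4$. Thus $T$ extends analytically to $(-\lambda,\infty)$.

We shall repeatedly interpolate in the variable $r$. Let $Z$ be a list of $n$ real \emph{nodes}, with repetitions allowed. A function \emph{vanishes on $Z$} if each node is a zero of at least the listed multiplicity. A \emph{functional on $Z$} is a linear combination $\Lambda[h]$ of the corresponding $n$ values and derivatives of $h(r)$. The functions $P(x)=\Lambda[k_r(x)]$ form a space $E(Z)$ of dimension $n$. For nodes larger than $-\lambda$, the functions $\Lambda[\psi_r(x)]$ form the same space. Appendix \ref{ap:zeros} recalls the proof of the following classical property.

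\medskip\noindent
\textbf{Zero rule.} \emph{If all nodes exceed $-\lambda$, a nonzero $P\in E(Z)$ has at most $n-1$ zeros in $[0,1]$. If all nodes are nonnegative, the same holds in $[0,\infty)$. Zeros are counted with multiplicity, and a zero at $x=0$ counts for half of its (even) order.}

\section{Optimization of the MFPT with $N$ resetting points}\label{sec:bound}

In this section $\rho_0$ is arbitrary.

\subsection{Number of local minima}

By Eq.~\eqref{eq:ratio}, $1/T$ is an average of $\rho/g$ with a weight proportional to $k_rg$. This weight moves toward the target as $r$ grows, so the rate scans the profile $\rho/g$ along the ring.

For a function or a sequence $h$, define its number of peaks $\pk(h)$ as the supremum of the integers $q$ for which there are points $s_1<\dots<s_{2q-1}$ with
\begin{equation}\label{eq:zigzag}
h(s_1)>h(s_2)<h(s_3)>\dots<h(s_{2q-1}).
\end{equation}
Let $K_{ij}=k_{r_i}(y_j)$, with $0\le r_1<\dots<r_M$ and $0\le y_1<\dots<y_M$. Appendix \ref{ap:peaks} shows that, for vectors $\alpha$ and $\beta$ with all $\beta_j>0$,
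\begin{equation}\label{eq:pk}
\pk(K\alpha/K\beta)\le\pk(\alpha/\beta),
\end{equation}
where quotients are taken entry by entry.

Suppose that $T$ has $q$ strict local minima in $[0,\infty)$. Between consecutive minima it rises above both, so $1/T$ satisfies Eq.~\eqref{eq:zigzag} at $2q-1$ rates. Take a grid $0=y_1<\dots<y_{M+1}=1$ that contains the sites, and put
\begin{equation*}
\alpha_j=\rho(\{y_j\}),\qquad \beta_j=g(y_j)(y_{j+1}-y_j)
\end{equation*}
for $j\le M$. Complete the $2q-1$ rates arbitrarily to $M$ distinct nonnegative rates. As the grid is refined, $K\alpha/K\beta$ converges to $1/T$ at the $2q-1$ original rates. The strict inequalities \eqref{eq:zigzag} therefore hold for a fine grid, and Eq.~\eqref{eq:pk} gives $q\le\pk(\alpha/\beta)$.

The sequence $\alpha/\beta$ has $N$ positive entries and is otherwise zero, so $q\le N$. All local minima are strict, because $T$ is analytic and not constant. If $\rho$ is instead a bounded, piecewise continuous density, take $\alpha_j=\rho(y_j)(y_{j+1}-y_j)$. Then $\alpha/\beta$ consists of values of $\rho/g$. This proves our first main result.

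\medskip\noindent
\textbf{Result I.} \emph{For any $N$-site configuration and any initial distribution, the MFPT has at most $N$ local minima in $[0,\infty)$, a minimum at $r=0$ included. For a bounded, piecewise continuous resetting density it has at most $\pk(\rho/g)$ strict local minima.}
\medskip

For one site, the condition $T'(0)>0$ thus implies $r^*=0$. This justifies the use of the small-$r$ criterion as a global one in the single-site diagram of Ref.~\cite{ring}. For two sites, a third minimum never occurs, even a metastable one. The bound $N$ also holds for a density that is uniform on each of $N$ intervals of $x$ and zero elsewhere, since $\rho/g$ is nondecreasing on each interval.

The argument also applies on the half-line, for $r>0$ and with $x$ now the distance to the target. There Eq.~\eqref{eq:ratio} holds with integrals over $(0,\infty)$, $k_r(y)=e^{-y\sqrt r}$ and $g(y)=\int\min(x,y)\,\dd\rho_0(x)$. The matrix $K$ has positive minors once its columns are reversed \cite{karlin}, which is all that Appendix \ref{ap:peaks} needs. Result I therefore covers the models of Refs.~\cite{two,abrupt}.

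\subsection{Flatness of the minima}

Let $\rho$ have $n_{\rm i}$ atoms in $(0,1)$ and $n_{\rm e}$ atoms at the endpoints, where for later use we allow an atom at the target. Put $J=2n_{\rm i}+n_{\rm e}$. Then, for every constant $c$,
\begin{equation}\label{eq:level}
\#\{r>-\lambda:\ T(r)=c\}\le J,
\end{equation}
with solutions counted with multiplicity.

Indeed, suppose that $T-c$ vanishes on a list $Z$ of $J+1$ nodes. By Eq.~\eqref{eq:ratio},
\begin{equation*}
\int_0^1Pg\,\dd y=c\int P\,\dd\rho\qquad\text{for all }P\in E(Z).
\end{equation*}
Choose $P\ne0$ with a double zero at each interior atom and a zero at each endpoint atom. These are $J$ linear conditions, so $P$ exists. By the zero rule it has no further zeros, and hence it does not change sign. The left side is then nonzero and the right side is zero, a contradiction.

In particular, with $N$ sites $T(r)-T(r^*)$ vanishes at $r^*$ to order at most $2N$.

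\section{Resetting to multiple sites: prescribed optimal rates}\label{sec:inverse}

From now on $\rho_0=\rho$. Our second main result describes all the configurations that attain the bound $2N$ in Eq.~\eqref{eq:level} at nonnegative rates.

\medskip\noindent
\textbf{Result II.} \emph{For every list $0\le z_1\le\dots\le z_{2N}$ there is exactly one pair $(\rho,c)$, with $\rho$ an $N$-site configuration, such that $T-c$ vanishes on the list. Its sites lie in $(0,1)$, and the pair depends analytically on the $z_j$. In particular, for any $0\le r_1\le\dots\le r_N$, exactly one $N$-site configuration has an AMFPT of the form}
\begin{equation}\label{eq:main}
T(r)=c+W(r)\prod_{j=1}^N(r-r_j)^2,
\end{equation}
\emph{with $W$ analytic and positive on $[0,\infty)$.}
\medskip

The last statement follows from the first by listing each $r_j$ twice: Eq.~\eqref{eq:level} forbids further zeros, and $T\to\infty$ fixes the sign of $W$. We call a pair $(\rho,c)$ as in the first statement a \emph{solution}.

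\subsection{Existence of the configuration}

Put $f_c(r)=1/(1+cr)$ and $Z=(0,z_1,\dots,z_{2N})$. Since $F=1/(1+rT)$,
\begin{equation}\label{eq:fF}
f_c-F=rFf_c\,(T-c).
\end{equation}
Let $\jet[h]\in\mathbb R^{2N+1}$ collect the values and derivatives of $h$ on $Z$. The required condition is $\jet[F]=\jet[f_c]$. This is a moment problem, which we treat by the geometric method of Ref.~\cite{ks}.

Let $\mathcal C$ be the set of vectors $\int\jet[\psi_r(x)]\,\dd\rho(x)$, with $\rho$ any finite nonnegative measure on $[0,1]$. Because $\psi_0=1$, it is the cone over a compact convex set, and so it is closed. For the same reason, a measure that represents $\jet[f_c]$ has mass one. A functional $\Lambda\ne0$ is nonnegative on $\mathcal C$ exactly when
\begin{equation}\label{eq:P}
P(x)=\Lambda[\psi_r(x)]\ge0\quad\text{on }[0,1].
\end{equation}
A point of $\mathcal C$ lies on its boundary exactly when such a functional vanishes on it. Define
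\begin{equation*}
I=\{c\in(0,1/\lambda]:\ \jet[f_c]\in\mathcal C\}.
\end{equation*}

(i) \emph{The vector $\jet[f_{1/\lambda}]$ is interior to $\mathcal C$.} The quasi-stationary density $\rho(x)=\frac\pi2\cos\frac{\pi x}2$ has $g=\rho/\lambda$. Hence $T\equiv1/\lambda$ and $F=f_{1/\lambda}$. This density is positive on $[0,1)$, so $\Lambda[F]=\int P\,\dd\rho>0$ for every $\Lambda\neq0$ obeying Eq.~\eqref{eq:P}.

(ii) \emph{Small values of $c$ are not in $I$.} Choose $\Lambda\neq0$ on $(0,z_1,z_2)$ with $P(1)=P'(1)=0$. By the zero rule, its sign can be fixed so that $P\ge0$ and $P''(1)>0$. Now $\Lambda[1]=P(1)$ and $\Lambda[r]=P''(1)$. Thus $\Lambda[f_c]=-cP''(1)+O(c^2)$, which is negative for small $c$.

(iii) \emph{If $c\in I$ and $\jet[f_c]$ lies on the boundary, any measure $\rho$ representing it gives a solution.} By (i), $c<1/\lambda$. The measure is carried by the zeros of some $P\ge0$. Interior zeros of $P$ are at least double, so the zero rule gives $J\le2N$. Also $\rho\ne\delta_1$, because $f_c-1$ has only one simple zero. Equation \eqref{eq:level} then gives $J=2N$. So $\rho$ has either $N$ interior atoms, or $N-1$ interior atoms and an atom at each endpoint.

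In both cases $T-c$ has exactly $2N$ zeros in $(-\lambda,\infty)$, and therefore has the same sign near both ends of this interval. Since $k_{-\lambda}(1)=0$,
\begin{equation}\label{eq:left}
T(r)=\frac1r\left[\frac{k_r(1)}{\int k_r\,\dd\rho}-1\right]\to\frac1\lambda
\quad\text{as }r\to-\lambda ,
\end{equation}
so that sign is positive. An atom at the target would give $T\le1/[r\rho(\{1\})]\to0$ as $r\to\infty$. This excludes the second case.

By (i) and (ii), $I$ has a smallest element, and the corresponding vector lies on the boundary of $\mathcal C$. By (iii), it yields a solution.

\subsection{Uniqueness of the configuration}

Let $(\rho,c)$ be any solution. By Eq.~\eqref{eq:level} its $N$ sites are interior and $T-c$ has exactly $2N$ zeros. As $T\to\infty$, Eq.~\eqref{eq:left} gives $0<c\le1/\lambda$.

By the zero rule, the elements of $E(Z)$ with a double zero at every site form a one-dimensional space. It is spanned by a function $P=\Lambda[\psi_r]$ that is positive away from the sites. Thus $\jet[f_c]$ lies on the boundary of $\mathcal C$, and $c<1/\lambda$. Moreover, the $2N$ vectors
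\begin{equation}\label{eq:basis}
\jet[\psi_r(x_i)],\qquad \jet[\partial_x\psi_r(x_i)]
\end{equation}
are linearly independent and span the kernel of $\Lambda$. Every measure representing $\jet[f_c]$ is carried by the zeros of $P$, so $c$ determines $\rho$.

It remains to show that $c$ is unique. We have $\partial_cf_c=(f_c^2-f_c)/c$, $\jet[f_c]=\jet[F]$ and $\Lambda[F]=0$. Therefore
\begin{equation}\label{eq:trans}
\Lambda[\partial_cf_c]=\frac1c\sum_{i,j}p_ip_j\,\Lambda[\psi_r(x_i)\psi_r(x_j)]>0,
\end{equation}
where the positivity of each term is proved in Appendix \ref{ap:trans}. It follows that values slightly below $c$ are not in $I$.

Values $c'$ slightly above $c$ are in $I$. To see this, note that the vectors \eqref{eq:basis} and $\jet[\psi_r(0)]$ form a basis. The inverse function theorem then gives
\begin{equation*}
\jet[f_{c'}]=\sum_ip_i(c')\,\jet[\psi_r(x_i(c'))]+\epsilon(c')\,\jet[\psi_r(0)],
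\end{equation*}
with $\epsilon(c)=0$ and $\epsilon'(c)=\Lambda[\partial_cf_c]/P(0)>0$. All the coefficients are positive just above $c$.

Suppose now that $c_1<c_2$ both belong to solutions, and pick $c'\in(c_1,c_2)$ outside $I$. The largest element of $I\cap[c_1,c']$ gives a boundary point of $\mathcal C$, and hence a solution by (iii). The values just above it are not in $I$, contrary to what we have just shown. This proves uniqueness.

\subsection{Multicritical points}

By Eqs.~\eqref{eq:basis} and \eqref{eq:trans}, the Jacobian of $\jet[f_c-F]$ with respect to the $2N+1$ variables $(p_i,x_i,c)$ is invertible at a solution. The conditions $\jet[f_c-F]=0$ can be written with divided differences, which are analytic in the nodes even where nodes merge. The implicit function theorem then gives the analytic dependence, and the proof of Result II is complete.

The same Jacobian describes the neighborhood of a solution. Impose $\sum_ip_i=1$ and use Eq.~\eqref{eq:fF}, in which $Ff_c>0$. The $2N$ values and derivatives of $T-c$ on $(z_1,\dots,z_{2N})$ are then local coordinates for $(\rho,c)$. Two cases of Eq.~\eqref{eq:main} are of special interest.

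\begin{itemize}
\item \emph{Distinct positive rates.} There are $N$ equally deep minima, so Result I is sharp. Their differences in depth can be tuned independently. Each of them becomes the only global minimum under an arbitrarily small change of the configuration, and first-order transitions between all $N(N-1)/2$ pairs meet at this point. Triple points thus first occur for three sites.

\item \emph{All rates equal to $r_c>0$.} The first $2N-1$ derivatives of $T$ vanish at $r_c$. The Landau coefficients $b_n=T^{(n)}(r_c)/n!$, with $1\le n\le2N-1$, are local coordinates on the space of configurations, and $b_{2N}>0$. Along the $b_1$ axis,
\begin{equation}
|r^*-r_c|\simeq\left|\frac{b_1}{2Nb_{2N}}\right|^{1/\delta},\quad\delta=2N-1 .
\end{equation}
The exponent $\delta=3$ of Refs.~\cite{two,abrupt} corresponds to $N=2$.
\end{itemize}

\section{Results on two-site resetting}\label{sec:two}

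\subsection{Critical line}

For $N=2$, Result II shows that every pair $0<r_1<r_2$ is the pair of coexisting optimal rates of exactly one configuration. It also shows that the critical conditions $T'=T''=T'''=0$ have exactly one solution for each $r_c>0$, and that $r_c$ is then the global minimum. All critical points, including those tabulated in Ref.~\cite{ring}, therefore lie on one analytic curve parametrized by $r_c\in(0,\infty)$. As $r_c\to0$ this curve tends to the solution with nodes $(0,0,0,0)$, which is computed below.

\subsection{Computation of the tri-critical coordinates}

Let $\mu_n=\int x^{2n}\dd\rho$ and $t=1-\mu_1=2T(0)$. Expanding the hyperbolic cosines gives
\begin{gather}
T(r)-T(0)=\frac1{r\int k_r\,\dd\rho}\sum_{n\ge2}\frac{H_nr^n}{(2n)!},\label{eq:series}\\
H_n=1-\mu_n-n(2n-1)\,t\,\mu_{n-1}.
\end{gather}
A tri-critical point has $T'(0)=T''(0)=0$ and $T'''(0)>0$, that is, $H_2=H_3=0$ and $H_4>0$. When $H_2=H_3=0$, the variable $w=1-x^2$ has the moments
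\begin{gather*}
\langle w\rangle=t,\quad \langle w^2\rangle=6t^2-4t,\quad\langle w^3\rangle=90t^3-72t^2,\\
\langle w^4\rangle=2520t^4-2160t^3+96t^2-H_4 .
\end{gather*}
Its variance is $t(5t-4)$, so $4/5<t<1$. Its two values $w_-<w_+$ are the roots of a quadratic $S$, which is fixed up to a factor by $\langle S\rangle=\langle wS\rangle=0$:
\begin{multline}\label{eq:S}
S(w,t)=(5t-4)w^2-4t(21t-17)w\\+2t(27t^2-12t-8).
\end{multline}
The distances to the target and the ratio of the weights are
\begin{equation}\label{eq:line}
d_\pm=\pi\big(1-\sqrt{1-w_\pm}\big),\qquad\frac{p_-}{p_+}=\frac{w_+-t}{t-w_-}.
\end{equation}
We have $S(1,t)=A(t)$, and the identity $\langle w^2S\rangle=0$ reads $(5t-4)H_4=4t^2B(t)$, where
\begin{align}
A(t)&=54t^3-108t^2+57t-4,\\
B(t)&=1341t^3-2268t^2+1056t-80 .
\end{align}
Both cubics are convex on $[4/5,1]$, with $A(4/5)>0>A(1)$ and $B(4/5)<0<B(1)$. Each therefore has a single root there:
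\begin{align}
t_A&=\frac23+\frac{\sqrt{30}}9\sin\Big(\frac13\arcsin\frac{3\sqrt{30}}{25}\Big)\approx0.810773,\nonumber\\
t_B&\approx0.810567 .
\end{align}
Evaluating signs gives $t_B\in(0.8105,0.8106)$ and $t_A\in(0.8107,0.8108)$. The requirement $w_+\le1$ means $t\le t_A$, and $H_4\ge0$ means $t\ge t_B$.

Conversely, let $t\in[t_B,t_A]$. Then $S(0,t)>0$, $S(t,t)=-t(5t-4)^2<0$ and $S(1,t)\ge0$. Hence $0<w_-<t<w_+\le1$, and Eq.~\eqref{eq:line} defines a configuration with $H_2=H_3=0$.

For this configuration $r=0$ is the only optimal rate, so the transition is not preempted by a jump. Indeed, if $t>t_B$, then $T-T(0)$ has a triple zero at the origin and is positive for both small and large $r>0$. Further positive zeros would be even in number, which Eq.~\eqref{eq:level} forbids. If $t=t_B$, the zero at the origin is quadruple and already exhausts the bound.

Finally, both $w_-$ and $w_+$ increase with $t$. The derivative
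\begin{equation*}
\partial_tS=5w^2-(168t-68)w+162t^2-48t-16
\end{equation*}
decreases with $w$ on $[0,1]$. For $t\in[t_B,t_A]$ it is positive at $w=0.6$ and negative at $w=t$. Since $w_+>t$ and $w_-=t-t(5t-4)/(w_+-t)<0.6$, the ratio $-\partial_tS/\partial_wS$ is positive at both roots. We have obtained the following.

\medskip\noindent
\textbf{Result III.} \emph{The two-site tri-critical points are exactly the configurations \eqref{eq:line} with $t_B<t\le t_A$. If one site is fixed at distance $d$ from the target, a tri-critical point exists if and only if}
\begin{equation}\label{eq:windows}
d\in\big(d_-(t_B),d_-(t_A)\big]\cup\big(d_+(t_B),\pi\big],
\end{equation}
\emph{and it is then unique up to mirror symmetry. At $t=t_B$ the tri-critical line meets the critical line in a fourth-order point, where $T(r)-T(0)$ vanishes as $r^4$.}
\medskip

The two windows are approximately $(0.241\pi,0.352\pi]$ and $(0.719\pi,\pi]$. This explains why Ref.~\cite{ring} found tri-critical points for $d=\pi/3$, $5\pi/6$ and $\pi$, but none for $d=\pi/6$, $\pi/2$ and $2\pi/3$. Table \ref{tab} lists some values.

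\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Type & $t$ & $d_-/\pi$ & $d_+/\pi$ & $p_-/p_+$\\
\colrule
Tri-critical & $t_A$ & 0.3519 & 1 & 0.8199\\
Tri-critical & 0.810735 & 1/3 & 0.8631 & 0.6683\\
Tri-critical & 0.810715 & 0.3231 & 5/6 & 0.6006\\
Fourth-order & $t_B$ & 0.2407 & 0.7193 & 0.2858\\
\end{tabular}
\end{ruledtabular}
\caption{Rounded values of Eqs.~\eqref{eq:S} and \eqref{eq:line}. The first three rows agree with the numerical tri-critical points of Ref.~\cite{ring}, which quotes the inverse weight ratio, $1.4964$, for the second row.}
\label{tab}
\end{table}

\subsection{Phase diagram with an antipodal site}

The principal example of Ref.~\cite{ring} has $x_1=0$ and a second site of weight $p=m/(1+m)$. Its phase diagram can now be derived. With $v=x_2^2$ we have $\mu_n=pv^n$ and $J=3$. The coefficient $H_2=1-6pv+p(6p-1)v^2$ has, for $0<v<1$, the sign of $v_0-v$, where
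\begin{equation}\label{eq:v0}
v_0=\frac1{3p+\sqrt{3p^2+p}} .
\end{equation}

The rate $r=0$ can be optimal only if $v\le v_0$, which implies $pv\le1/5$. In that range every $H_n$ decreases with $v$. For $v\le1/5$ we have $H_n\ge1-5^{-n}[1+4n(2n-1)]\ge0$, so $r=0$ is optimal. It is not optimal for $v$ near $1$, because $T(r)\le1/[rp\psi_r(x_2)]$ while $T(0)\ge(1-p)/2$. By Eq.~\eqref{eq:series}, $r=0$ is thus optimal precisely on an interval $0<v\le v_t$, with $v_t<1$. For $v>v_t$ the optimal rate is unique, and hence continuous, since two positive minimizers would violate Eq.~\eqref{eq:level}.

At $v=v_0$ one finds $(1-t)H_3=tA(t)$, and $t=1-pv_0$ decreases with $p$. Consequently $H_3$ has there the sign of $m-m_{tc}$, where
\begin{equation}
m_{tc}=\frac{(1-t_A)^2}{t_A(5t_A-4)}=0.81985\ldots
\end{equation}
Each weight therefore gives exactly one transition, up to mirror symmetry.
\begin{itemize}
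\item \emph{Continuous transition, $m\ge m_{tc}$.} At $v=v_0$, $T-T(0)$ has either a triple zero at the origin, or a double zero followed by positive values. As above, Eq.~\eqref{eq:level} with $J=3$ excludes positive zeros. Hence $v_t=v_0$, and $r^*$ leaves zero continuously at the distance $\pi(1-\sqrt{v_0})$.
\item \emph{Discontinuous transition, $m<m_{tc}$.} Either $v_0\ge1$, or $r=0$ is not a local minimum at $v=v_0$. In both cases $v_t<v_0$. Then $T'(0)>0$ near $v_t$, and $r^*$ jumps.
\end{itemize}
As $m\to\infty$, Eq.~\eqref{eq:v0} gives the single-site threshold $d=\pi(1-1/\sqrt5)$ \cite{interval,ring}.

\section{Conclusions}\label{sec:concl}

The number of resetting sites sets the complexity of the optimization problem on a ring. With $N$ sites there are at most $N$ locally optimal rates. Any $N$ positive rates can be made globally optimal together, and they then determine the distances of the sites to the target and their weights. Merging these rates gives multicritical points of every order.

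For two sites, the special points found numerically in Ref.~\cite{ring} lie on two curves with a common endpoint. The tri-critical curve and that endpoint are algebraic. For the critical curve and the surface on which two positive rates coexist we have proved existence, uniqueness and analyticity, but we have no closed formula. Our proofs rely on positions being ordered by their distance to the target. Whether the bound $N$ survives a drift around the ring, which breaks the mirror symmetry, is left open.

\appendix

\section{Counting zeros}\label{ap:zeros}

If $\Lambda[k_r(x)]\equiv0$, its Taylor coefficients in $x$ show that $\Lambda$ annihilates all polynomials, so $\Lambda=0$. Hence $E(Z)$ has dimension $n$.

Let $\ell>0$ be such that $k_z>0$ on $[-\ell,\ell]$ for every node $z$. We show by induction that a nonzero $P\in E(Z)$ has at most $2(n-1)$ zeros in $[-\ell,\ell]$. Since $P$ is even, this is the zero rule. The case $n=1$ is clear. For $n>1$ and a node $z$, the function
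\begin{equation*}
P''-zP=\frac1{k_z}\left[k_z^2\left(\frac P{k_z}\right)'\right]'=\Lambda[(r-z)k_r]
\end{equation*}
belongs to the space in which one copy of $z$ is removed from $Z$. If it vanishes identically, $P$ is a multiple of $k_z$ and has no zeros. Otherwise it has at most $2(n-2)$ zeros, and two applications of Rolle's theorem give the claim.

We also need the dual statement. Let $h\not\equiv0$ be continuous on $[0,\infty)$, with Gaussian decay and exactly $q$ sign changes. Then
\begin{equation}\label{eq:vd}
s\mapsto\int_0^\infty k_s(y)h(y)\,\dd y
\end{equation}
has at most $q$ zeros in $s\ge0$. Otherwise, take $q+1$ of them as nodes, so that $h$ is orthogonal to $E(Z)$. Some nonzero $P\in E(Z)$ vanishes at the $q$ points where $h$ changes sign. By the zero rule these zeros are simple and there are no others. Then $Ph$ has constant sign, contradicting orthogonality.

\section{Counting peaks}\label{ap:peaks}

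We prove Eq.~\eqref{eq:pk} by the corner-cutting argument of geometric design \cite{goodman}; see Refs.~\cite{karp,derbazi} for related statements.

Apply the Cauchy--Binet formula to $K_{ij}=\sum_nr_i^ny_j^{2n}/(2n)!$. Each minor of $K$ becomes a sum, with positive coefficients, of products of two generalized Vandermonde determinants. These are nonnegative, and the term with the lowest exponents is positive. All minors of $K$ are therefore positive.

The Loewner--Whitney theorem \cite{whitney,loewner,fz} states that an invertible matrix with nonnegative minors is a product of positive diagonal matrices and elementary matrices, each of which adds a nonnegative multiple of one coordinate to an adjacent coordinate. Apply the factors of $K$ one at a time to $\alpha$ and $\beta$. The entries of $\beta$ stay positive. A diagonal factor leaves $\alpha/\beta$ unchanged. An elementary factor replaces one ratio $\alpha_j/\beta_j$ by
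\begin{equation*}
\frac{\alpha_j+a\alpha_{j\pm1}}{\beta_j+a\beta_{j\pm1}},\qquad a\ge0,
\end{equation*}
which lies between the old ratio and its neighbor. This amounts to inserting an intermediate value between two adjacent terms and then deleting one of those terms.

Deletion cannot increase $\pk$, and neither can the insertion. If a pattern \eqref{eq:zigzag} uses the inserted term as a high point, replace it by the larger of its two neighbors. That neighbor is not already in the pattern, since it would then be an adjacent low point and so strictly smaller. A low point is treated in the same way with the smaller neighbor. Equation \eqref{eq:pk} follows.

\section{Positivity of $\Lambda$ on products}\label{ap:trans}

Let $Z=(0,z_1,\dots,z_{2N})$ have nonnegative nodes, and let $P=\Lambda[\psi_r]\ge0$ be nonzero, with double zeros at $0<x_1<\dots<x_N<1$. We show that
\begin{equation}\label{eq:prod}
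\Lambda[\psi_r(x)\psi_r(y)]>0\qquad\text{for }0<x,y<1 .
\end{equation}
For $\tau\ge0$ define
\begin{equation*}
P_\tau(x)=\Lambda[e^{-r\tau}\psi_r(x)],\qquad u(\tau)=P_\tau(0).
\end{equation*}
Then $u(0)=P(0)>0$ and $u'(\tau)=-P_\tau''(0)$. The function $P_\tau''=\Lambda[re^{-r\tau}\psi_r]$ belongs to $E(z_1,\dots,z_{2N})$. Unless it vanishes identically, it has at most $2N-1$ zeros in $[0,\infty)$.

Consider first $\tau=0$. The derivative $P'$ vanishes at $0$, at the $N$ sites, and between consecutive sites. By Rolle's theorem $P''$ has $2N-1$ distinct zeros in $(0,x_N)$. It has no others, so $P''(0)\ne0$ and $P'$ has no zero in $(0,x_1)$. Since $P(0)>P(x_1)$, we conclude that $P''(0)<0$.

For $\tau>0$, the heat kernel maps $k_r$ to $e^{r\tau}k_r$. Therefore
\begin{equation*}
P''(x)=\frac{e^{-x^2/4\tau}}{\sqrt{\pi\tau}}\int_0^\infty\cosh\frac{xy}{2\tau}\;e^{-y^2/4\tau}P_\tau''(y)\,\dd y .
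\end{equation*}
The integral has the form \eqref{eq:vd} with $s=(x/2\tau)^2$. Hence $P_\tau''$ changes sign at least $2N-1$ times in $(0,\infty)$, and cannot also vanish at the origin. By continuity, $P_\tau''(0)<0$ for all $\tau\ge0$. Thus $u$ is positive and strictly increasing.

For $0\le a\le1$, put
\begin{equation*}
U(a)=\Lambda[\psi_r(0)\psi_r(a)]=\mathbb E\,u(\theta_a).
\end{equation*}
The exchange of $\Lambda$ and the expectation is allowed because $\theta_a$ has finite moments of all orders. A path from $a$ to the target must first cross every $b\in(a,1)$, which takes a positive time. By the strong Markov property, $U$ is therefore positive and strictly decreasing.

If $x+y\le1$, the product formula for hyperbolic cosines gives
\begin{equation*}
\Lambda[\psi_r(x)\psi_r(y)]=\tfrac12\big[U(|x-y|)+U(x+y)\big]>0 .
\end{equation*}
If $x+y>1$, we also use $k_r(x+y)+k_r(2-x-y)=2k_r(1)k_r(x+y-1)$ and obtain
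\begin{multline*}
\Lambda[\psi_r(x)\psi_r(y)]=P(x+y-1)\\+\tfrac12\big[U(|x-y|)-U(2-x-y)\big].
\end{multline*}
This is positive because $P\ge0$ and $|x-y|<2-x-y$, which proves Eq.~\eqref{eq:prod}.

\end{document}
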